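# Sharp regularity of $p$-Wasserstein barycenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brizzi, Friesecke and Ried proved that the $p$-Wasserstein barycenter of finitely many absolutely continuous measures on $\mathbb R^n$ is absolutely continuous, and that the multi-marginal plan has Monge form. We treat arbitrary, possibly infinite, families on any complete Riemannian $n$-manifold. Suppose a positive fraction of the marginals is absolutely continuous. For $p\ge2$ the barycenter is absolutely continuous. For $1<p<2$ it has dimension at least $(p-1)n$, and this value is attained by a countable family of measures with bounded densities. For finite families no loss occurs, and the Monge property holds as soon as one marginal vanishes on Lipschitz hypersurfaces. Under nonnegative Ricci curvature we also prove a density bound with the optimal constant, which answers a question of Brizzi and Portinale.

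## 1. Introduction

Let $M$ be a smooth, complete, connected Riemannian manifold without boundary, of dimension $n$, with distance $d$. Fix $1<p<\infty$ and put
$$q=\frac p{p-1},\qquad \alpha=\min\{1,p-1\}.$$

A *family* is a Borel map $\omega\mapsto\mu_\omega\in\mathcal P_p(M)$ on a Polish probability space $(\Omega,\mathbb P)$ such that $\int W_p^p(\mu_\omega,\delta_o)\,d\mathbb P<\infty$ for some $o\in M$. A *barycenter* is a minimizer over $\mathcal P_p(M)$ of
$$\nu\longmapsto\int_\Omega W_p^p(\nu,\mu_\omega)\,d\mathbb P(\omega).$$
Barycenters exist [LL, Theorem 2].

The family is *finite* if $\Omega=\{1,\dots,N\}$, with weights $\lambda_i>0$. Its *multi-marginal problem* is to minimize the integral of $\min_z\sum_i\lambda_i d(z,x_i)^p$ over all couplings of $\mu_1,\dots,\mu_N$.

### Previous results

**Finite families on $\mathbb R^n$.** Extending the case $p=2$ of Agueh and Carlier [AC], Brizzi, Friesecke and Ried [BFR, Theorems 1.2 and 1.4] proved that the barycenter is absolutely continuous and that the multi-marginal plan is unique and of Monge form. They assume that all marginals are absolutely continuous, or just one if $p\ge2$. Brizzi and Portinale [BP, Theorems 2.4 and 2.5] reduced the hypothesis to one absolutely continuous marginal for every $p>1$.

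**Densities.** It is also shown in [BP] that an $L^r$ bound on one marginal passes to the barycenter when the supports are compact and suitably separated. Without separation this can fail for $p\ne2$ when the other marginals are Dirac masses. The authors ask whether integrability can fail when all marginals are absolutely continuous.

**Infinite families and manifolds.** The absolute continuity results I know for infinite families concern $p=2$. Following Pass [P1] and Kim and Pass [KP], Ma [Ma] proved that the barycenter is absolutely continuous if $\mu_\omega$ is so with positive probability and the Ricci curvature is bounded below. See [HLZ] for RCD spaces, and [KT] for uniqueness on manifolds for general $p$. I recall, but could not verify, a further preprint of Ma extending [BFR] to finite families on manifolds under the same hypotheses on the marginals. No novelty is claimed for that special case.

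### New results

For $0<s\le n$, define the *singular mass*
$$\sigma_s(\mu)=\max\{\mu(A): A\text{ Borel},\ \mathcal H^s(A)=0\}.$$
Thus $\sigma_n(\mu)=0$ means $\mu\ll\mathrm{vol}$.

Call $\mu$ *regular* if it vanishes on every set that, in some chart, lies in a Lipschitz graph over a hyperplane. This holds if $\sigma_s(\mu)=0$ for some $s>n-1$, so regular measures can be singular.

**Theorem A (arbitrary families).** Let $\nu$ be any barycenter of any family on $M$.

1. There is a Borel map $(\omega,z)\mapsto T_\omega(z)$ such that $T_\omega$ is an optimal transport map from $\nu$ to $\mu_\omega$ for a.e. $\omega$.
2. For every $0<s\le n$,
$$\sigma_{\alpha s}(\nu)\le\sigma_s(\mu_\omega)\qquad\text{for a.e. }\omega .$$
3. If $\mu_\omega$ is regular for a non-null set of $\omega$, the barycenter is unique.

In particular, suppose $\mu_\omega\ll\mathrm{vol}$ with positive probability. Then $\nu\ll\mathrm{vol}$ if $p\ge2$, and $\nu\ll\mathcal H^{(p-1)n}$ if $p<2$. For $p=2$ this removes the curvature hypothesis from Ma's theorem. For infinite families with $p\neq2$ it appears to be new even on $\mathbb R^n$.

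The loss of dimension for $p<2$ cannot be avoided.

**Theorem B (sharpness).** Let $1<p<2$ and $0<s\le n$. There is a countable family on $\mathbb R^n$, supported in $[-1,2]^n$, such that $\mu_\omega(B(x,r))\le C_\omega r^s$ for all $\omega,x,r$, and having a barycenter whose support has Hausdorff dimension exactly $(p-1)s$.

For $s=n$, every marginal has a bounded density, yet the unique barycenter is singular. So the absolute continuity theorem of [BFR] extends to infinite families **if and only if $p\ge2$**.

**Theorem C (finite families).** Let $\nu$ be any barycenter of a finite family on $M$, and let $Z=\operatorname{spt}\nu$.

1. The optimal plan from $\nu$ to $\mu_i$ is unique. It is induced by a map $T_i:Z\to M$ that is locally Hölder with exponent $\min\{p-1,q-1\}$ and sends sets of volume zero to sets of volume zero.
2. For every $p>1$, $\ \sigma_n(\nu)\le\min_i\sigma_n(\mu_i)$.
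3. If $\mu_1$ is regular, the multi-marginal problem has the unique solution
$$(\mathrm{id},T_2\circ S,\dots,T_N\circ S)_\#\mu_1,$$
where $S$ is the optimal map from $\mu_1$ to $\nu$.

This extends the one-marginal theorem of [BP] for barycenters to all complete manifolds and to partly singular marginals, by an independent proof. It also weakens the hypothesis for the Monge property. The Hölder exponent is optimal (Section 7).

**Theorem D (sharp density bound).** Suppose $\mathrm{Ric}\ge0$, for example $M=\mathbb R^n$. Put
$$K_{n,p}=\frac1{p-1}\Big(1+\frac{p-2}{n}\Big)^n,\qquad\text{so that}\quad 1\le K_{n,p}\le\frac{e^{p-2}}{p-1}.$$

1. For a finite family with densities $f_i$, the density $g$ of the barycenter satisfies $g\le K_{n,p}\max_i f_i\circ T_i$ $\nu$-a.e. Consequently
$$\|g\|_\infty\le K_{n,p}\max_i\|f_i\|_\infty,\qquad \|g\|_r^r\le K_{n,p}^{\,r-1}\sum_i\|f_i\|_r^r\quad(1<r<\infty).$$
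2. For any family with $\mu_\omega\le L\,\mathrm{vol}$ for a.e. $\omega$, the barycenter satisfies $\nu\le K_{n,p}L\,\mathrm{vol}$.
3. On $\mathbb R^n$ the constant in the $L^\infty$ bounds is optimal for all $n$ and $p$.

Thus integrability never fails when all marginals are in $L^r$. Section 7 shows that it can fail when one marginal is bounded and the others are merely absolutely continuous. This answers both readings of the question in [BP].

The main tool is an oscillation estimate, Proposition 3. It comes from replacing a small piece of the barycenter by two atoms. We freely use gluing and the cyclical monotonicity of supports of optimal plans [V, Chapters 1 and 5].

## 2. The cost

Put $c(z,x)=d(z,x)^p/p$. For $v\in T_z^*M$ define
$$X(z,v)=\exp_z\big(-|v|_z^{q-2}v^\sharp\big),\qquad X(z,0)=z.$$
Call $(z,v)$ *minimizing* if $d(z,X(z,v))=|v|_z^{q-1}$. Minimizing pairs form a closed set. By completeness and Borel selection, there is a Borel function $v(z,x)$ such that $(z,v(z,x))$ is minimizing and $X(z,v(z,x))=x$. Away from the cut locus, $v(z,x)=\partial_zc(z,x)$.

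The map $X$ is locally Hölder with exponent $\min\{1,q-1\}$. It is smooth off the zero section and is the projection on the zero section. Hence
$$X\text{ maps }\mathcal H^s\text{-null subsets of }T^*M\text{ to }\mathcal H^s\text{-null subsets of }M.\tag{1}$$

We work in small coordinate neighbourhoods $U$, identified with Euclidean balls of diameter at most $1$, whose charts extend past $\overline U$. Then $T^*U=U\times\mathbb R^n$. The coordinate norm $|\cdot|$ is comparable to the Riemannian norm. Constants may depend on $U$, $n$ and $p$.

The next lemma requires no curvature bound. The use of an intermediate point on the geodesic is as in Figalli and Gigli [FG].

**Lemma 1.** Every point has a neighbourhood $U$ as above such that, for $z,w\in U$, $(z,v)$ minimizing and $x=X(z,v)$,
$$c(w,x)\le c(z,x)+v\cdot(w-z)+C(1+|v|)\,|w-z|^{1+\alpha}.\tag{2}$$
If $d(z,x)\ge\delta>0$, then $\alpha$ may be replaced by $1$, with $C$ depending also on $\delta$.

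*Proof.* Write $D=d(z,x)$.

First let $p\ge2$. Choose $U$ and $\rho>0$ so small that $d^2$ is smooth near $\overline U\times\{y:d(y,\overline U)\le\rho\}$. Since $|\nabla d^2|\le Cd$, the function $c=(d^2)^{p/2}/p$ has a uniformly Lipschitz gradient in the first variable there. Taylor's formula gives (2) when $D\le\rho$.

If $D>\rho$, put $t=\rho/D$ and $y=X(z,t^{p-1}v)$. This is the point at distance $\rho$ from $z$ on the geodesic to $x$. The triangle inequality and convexity give
$$c(w,x)\le t^{1-p}c(w,y)+(1-t)^{1-p}c(y,x),$$
with equality at $w=z$. Apply the preceding case to $c(w,y)$ and use $t^{1-p}=\rho^{1-p}|v|_z$.

Now let $p<2$. For $D>0$, the case $p=2$ and the concavity of $\tau\mapsto\tau^{p/2}$ give
$$c(w,x)\le c(z,x)+v\cdot(w-z)+C(D^{p-2}+D^{p-1})|w-z|^2 .$$
This proves the last assertion, and also (2) when $D\ge|w-z|$. If $D<|w-z|$, both $c(w,x)$ and $|v||w-z|$ are at most $C|w-z|^p$, so (2) holds again. ∎

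From now on $U$ is as in Lemma 1. The following fact is standard [GM, FF]; we include the argument.

**Lemma 2.** If $\mu\in\mathcal P_p(M)$ is regular, every optimal plan from $\mu$ to a measure in $\mathcal P_p(M)$ is induced by a map.

*Proof.* For $z\in U$, let $V(z)$ be the set of $v$ such that $(z,v)$ is minimizing and $(z,X(z,v))$ lies in the support of the plan. For $v\in V(z)$ and $v'\in V(z')$, monotonicity and (2) give
$$0\le(v-v')\cdot(z'-z)+C(2+|v|+|v'|)|z-z'|^{1+\alpha}.$$

For distinct $a,b\in\mathbb Q^n$, let $Y_{a,b}$ be the set of $z$ for which $V(z)$ meets both balls of radius $|a-b|/8$ centred at $a$ and $b$. Use the inequality with $v$ near $a$ and $v'$ near $b$, and then conversely. For sufficiently close $z,z'\in Y_{a,b}$ this yields
$$|(a-b)\cdot(z-z')|\le\tfrac12|a-b||z-z'|.$$
So $Y_{a,b}$ is covered by countably many Lipschitz graphs over $(a-b)^\perp$ and is $\mu$-null. Outside these countably many sets, $V(z)$ has at most one element. ∎

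## 3. The oscillation estimate and Theorem A

Fix a barycenter $\nu$ and a Borel choice of optimal plans $\pi_\omega$ from $\nu$ to $\mu_\omega$ [V, Corollary 5.22]. Let $(\omega,z,x)$ have law $\mathbb P(d\omega)\pi_\omega(dz,dx)$, and put $v=v(z,x)$. Then $\omega$ and $z$ are independent, and $|v|_z=d(z,x)^{p-1}$ is integrable.

A *weight* is a bounded Borel function $\chi\ge0$ that vanishes outside $U$ and satisfies $\int\chi\,d\nu=1$. Write $\mathbb E_\chi$ for expectation under $\chi(z)\mathbb P(d\omega)\pi_\omega(dz,dx)$. Under this law, $\omega$ still has law $\mathbb P$ and is independent of $z$. Let $v'$ be a conditionally independent copy of $v$ given $\omega$, under this law.

**Proposition 3.**

1. $\mathbb E[v\mid z]=0$ almost surely.
2. If a weight $\chi$ vanishes outside a closed ball $\overline B(z_0,r)\subset U$, then
$$\mathbb E_\chi|v-v'|\le Cr^\alpha\,\mathbb E_\chi(1+|v|).$$
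If $d(z,x)\ge\delta$ almost surely under the weighted law, $\alpha$ may be replaced by $1$, with $C$ depending also on $\delta$.

*Proof.* Let $w$ be any $U$-valued random variable that is independent of $\omega$, defined on an extension of the weighted probability space. Put $\tau=1/\sup\chi$. For a.e. $\omega$, the plan
$$(1-\tau\chi(z))\,\pi_\omega+\tau\,\mathrm{Law}_\chi(w,x\mid\omega)$$
has second marginal $\mu_\omega$. Its first marginal is $(1-\tau\chi)\nu+\tau\,\mathrm{Law}_\chi(w)$, which does not depend on $\omega$. Minimality of $\nu$ therefore gives
$$\mathbb E_\chi[c(w,x)-c(z,x)]\ge0.\tag{3}$$
By Lemma 1,
$$0\le\mathbb E_\chi[v\cdot(w-z)]+C\,\mathbb E_\chi\big[(1+|v|)|w-z|^{1+\alpha}\big].\tag{4}$$

For part 1, suppose $\nu(U)>0$. Take $\chi=1_U/\nu(U)$ and $w=z+t\zeta(z)$, where $\zeta$ is bounded, Borel and compactly supported in $U$. Letting $t\to0^\pm$ in (4) gives $\mathbb E[v\cdot\zeta(z)]=0$.

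For part 2, fix a unit vector $e$. Let $\varepsilon\in\{\pm1\}$ be the sign of $(v-v')\cdot e$, with ties broken by an independent fair coin. Given $\omega$, the triples $(v,v',\varepsilon)$ and $(v',v,-\varepsilon)$ have the same law. Hence $\varepsilon$ is uniform and independent of $\omega$, and
$$\mathbb E_\chi[\varepsilon\,v\cdot e]=\tfrac12\mathbb E_\chi|(v-v')\cdot e|.$$
Take $w=z_0-r\varepsilon e$ in (4). By part 1, $\mathbb E_\chi[v\cdot(z_0-z)]=0$. Thus
$$\tfrac r2\,\mathbb E_\chi|(v-v')\cdot e|\le C(2r)^{1+\alpha}\,\mathbb E_\chi(1+|v|).$$
Now sum over the coordinate directions. The last assertion follows in the same way from the last assertion of Lemma 1. ∎

Let $B\subset\overline B(z_0,r)\subset U$ be Borel with $\nu(B)>0$. Take $\chi=1_B/\nu(B)$ and set $a_B(\omega)=\mathbb E_\chi[v\mid\omega]$. Jensen's inequality gives
$$\mathbb E\big[1_B(z)\,|v-a_B(\omega)|\big]\le Cr^\alpha\,\mathbb E\big[1_B(z)(1+|v|)\big].\tag{5}$$
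If $\nu(B)=0$, set $a_B=0$.

**Proof of A(1).** Partition a compact set $A\subset U$ into Borel sets contained in balls of radius $r$. Sum (5) and let $r\to0$. This shows that $1_A(z)v$ is an $L^1$ limit of Borel functions of $(\omega,z)$. Countably many such sets $A$ cover $M$, so $v=v_\omega(z)$ almost surely for a jointly Borel section $v_\omega(z)$. Therefore
$$x=T_\omega(z):=X(z,v_\omega(z))\qquad\text{almost surely.}\qquad∎$$

**Proof of A(2).** First let $A\subset U$ be compact with $\mathcal H^{\alpha s}(A)=0$. For each $k\ge1$, choose a countable Borel partition $(B_{kj})_j$ of $A$ such that $B_{kj}$ lies in a closed ball in $U$ of radius $r_{kj}\in(0,1]$, and
$$\sum_j(2^kr_{kj}^\alpha)^s\le2^{-k}.$$
Define
$$\Gamma_k(\omega)=\bigcup_j B_{kj}\times\overline B\big(a_{B_{kj}}(\omega),\,2^kr_{kj}^\alpha\big)\subset U\times\mathbb R^n .$$
By (5) and Markov's inequality,
$$(\mathbb P\otimes\nu)\{(\omega,z):z\in A,\ (z,v_\omega(z))\notin\Gamma_k(\omega)\}\le C2^{-k}\,\mathbb E[1_U(z)(1+|v|)].$$
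By Borel–Cantelli and Fubini, for a.e. $\omega$ we have
$$(z,v_\omega(z))\in\Gamma(\omega):=\limsup_k\Gamma_k(\omega)\qquad\text{for $\nu$-a.e. }z\in A.$$

The $j$-th piece of $\Gamma_k(\omega)$ has diameter at most $4\cdot2^kr_{kj}^\alpha$. So the $s$-dimensional Hausdorff content of $\Gamma_k(\omega)$ is at most $C2^{-k}$, and $\mathcal H^s(\Gamma(\omega))=0$. By (1), for a.e. $\omega$ the measure $(T_\omega)_\#(\nu|_A)$ is concentrated on an $\mathcal H^s$-null set.

Now take a Borel set $A$ attaining $\sigma_{\alpha s}(\nu)$. Up to a $\nu$-null set it is a countable union of compact sets as above, so the same conclusion holds for it. Since $(T_\omega)_\#(\nu|_A)\le\mu_\omega$, we get $\nu(A)\le\sigma_s(\mu_\omega)$. ∎

**Proof of A(3).** This is the usual convexity argument [KP]. Let $\nu_0,\nu_1$ be barycenters. By convexity and minimality, for a.e. $\omega$,
$$W_p^p\big(\mu_\omega,\tfrac12(\nu_0+\nu_1)\big)=\tfrac12W_p^p(\mu_\omega,\nu_0)+\tfrac12W_p^p(\mu_\omega,\nu_1).$$
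Choose such an $\omega$ with $\mu_\omega$ regular. The average of optimal plans from $\mu_\omega$ to $\nu_0$ and to $\nu_1$ is optimal. By Lemma 2 it is induced by a map. So the two plans coincide, and $\nu_0=\nu_1$. ∎

## 4. Singular barycenters: Theorem B

On $\mathbb R^n$ write $h(y)=|y|^p/p$. We use the following form of weak duality.

**Lemma 4.** Let $\mathcal D$ be a closed ball or $\mathbb R^n$, and let $\nu\in\mathcal P_p(\mathcal D)$. Consider a finite or countable family $\mu_k=(T_k)_\#\nu$ with weights $\lambda_k$. Suppose there are uniformly Lipschitz functions $\psi_k$ on $\mathcal D$ such that, for all $z,w\in\mathcal D$, we have $\sum_k\lambda_k(\psi_k(w)-\psi_k(z))=0$ and
$$h(w-T_kz)-h(z-T_kz)\ge\psi_k(w)-\psi_k(z).\tag{6}$$
Then $\nu$ minimizes the barycenter functional over $\mathcal P_p(\mathcal D)$.

*Proof.* Let $\tilde\nu\in\mathcal P_p(\mathcal D)$. By gluing, couple $z\sim\nu$ and $w\sim\tilde\nu$ so that $(w,T_kz)$ is an optimal coupling. Taking expectations in (6) gives
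$$W_p^p(\tilde\nu,\mu_k)\ge W_p^p(\nu,\mu_k)+p\int\psi_k\,d(\tilde\nu-\nu).$$
Multiply by $\lambda_k$ and sum, using dominated convergence. ∎

Now let $1<p<2$, so that $\alpha=p-1<1$. The idea is to split a convex function with singular Hessian into smooth pieces, one for each scale, and to use each piece to build marginals.

**Step 1: the measure $\nu$.** Choose $k_0$ with $(1+1/k_0)^2<2^{1-\alpha}$. For $k\ge0$ put
$$a_k=(1+k/k_0)^{-2},\qquad \ell_k=(2^{-k}/a_k)^{1/\alpha}.$$
Then $\sum a_k<\infty$, $\ell_0=1$ and $\ell_{k+1}<\ell_k/2$.

Construct a Cantor set $\mathcal C\subset[0,1]$ by keeping, in each interval of level $k$, the two end intervals of length $\ell_{k+1}$. Let $F:\mathbb R\to[0,1]$ be its Cantor function. An interval of length $\ell_k$ meets at most two intervals of level $k$, so
$$|F(t)-F(t')|\le2^{1-k}\qquad\text{if }|t-t'|\le\ell_k.\tag{7}$$
The function $u(z)=\sum_{j=1}^n\int_0^{z_j}F$ is convex and $C^1$, with $\nabla u(z)=(F(z_j))_j$. Its gradient puts the level-$k$ cubes of $\mathcal C^n$ in bijection with the closed dyadic cubes of side $2^{-k}$ in $[0,1]^n$.

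Choose a probability measure $\rho$ on $[0,1]^n$ with $\rho(B(x,r))\le Cr^s$, whose support meets at most $C2^{ks}$ of these dyadic cubes for every $k$. Lebesgue measure works for $s=n$. For $s<n$, take the natural measure on a self-similar Cantor dust of dimension $s$.

Lift $\rho$ by a Borel right inverse of $F|_{\mathcal C}$ in each coordinate. This gives a probability measure $\nu$ on $\mathcal C^n$ with $(\nabla u)_\#\nu=\rho$. Its support is covered by $C2^{ks}$ cubes of side $\ell_k$. Since $\ell_k^\alpha=2^{-k}(1+k/k_0)^2$,
$$\dim_H\operatorname{spt}\nu\le\alpha s.\tag{8}$$

**Step 2: the potentials.** Let $u_k$ be the convolution of $u$ with a standard mollifier of radius $\ell_k$, and let $u_{-1}=0$. By (7), $|\nabla u_k-\nabla u|\le C2^{-k}$ and $|D^2u_k|\le C2^{-k}/\ell_k$. Hence
$$|\nabla(u_k-u_{k-1})|\le Ca_k\ell_k^{p-1},\qquad |D^2(u_k-u_{k-1})|\le Ca_k\ell_k^{p-2}.$$
Define
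$$\phi_k=\frac\epsilon{a_k}\big(u_k-u_{k-1}-2^{-k-1}u\big),\qquad \psi_{k,\pm}(z)=\phi_k(z)\pm\tfrac12\ell_k^{p-1}z_1,$$
and give the index $(k,\pm)$ the weight $\lambda_{k,\pm}=a_k/(2\sum_ja_j)$. By telescoping,
$$\sum_{k,\pm}\lambda_{k,\pm}\nabla\psi_{k,\pm}=0,$$
with uniform convergence.

Put $\kappa=(p-1)/8$. Since $-u$ is concave and $\nabla u$ is bounded, we can fix $\epsilon>0$ such that, for all $k,z,\xi$,
$$|\nabla\phi_k|\le\kappa\ell_k^{p-1},\qquad \phi_k(z+\xi)-\phi_k(z)-\nabla\phi_k(z)\cdot\xi\le\kappa\ell_k^{p-2}|\xi|^2.\tag{9}$$

**Step 3: $\nu$ is a barycenter.** Fix $(k,\pm)$, and write $\psi=\psi_{k,\pm}$ and $\ell=\ell_k$. Then $|\nabla\psi|\le\ell^{p-1}\le1$ and $\pm\partial_1\psi\ge\ell^{p-1}/4$. Set
$$y(z)=|\nabla\psi(z)|^{q-2}\nabla\psi(z),\qquad Tz=z-y(z),\qquad \mu_{k,\pm}=T_\#\nu.$$
Then $\nabla h(y(z))=\nabla\psi(z)$, and $y(z)$ lies in the compact convex set
$$Q=\{y:|y|\le\ell,\ \pm y_1\ge4^{1-q}\ell\},$$
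which does not contain $0$. In particular, $\mu_{k,\pm}$ is supported in $[-1,2]^n$.

Since $D^2h(y)\ge(p-1)|y|^{p-2}I$ for $y\ne0$, we have for $|y|\le\ell$
$$\begin{aligned}h(y+\xi)-h(y)-\nabla h(y)\cdot\xi&\ge\tfrac{p-1}2(\ell+|\xi|)^{p-2}|\xi|^2\\&\ge2\kappa\min\{\ell^{p-2}|\xi|^2,\ \ell^{p-1}|\xi|\}.\end{aligned}$$
By (9), the last expression is at least $\psi(z+\xi)-\psi(z)-\nabla\psi(z)\cdot\xi$. Taking $y=y(z)$ and $\xi=w-z$ proves (6) on all of $\mathbb R^n$. By Lemma 4, $\nu$ is a barycenter.

**Step 4: regularity of the marginals.** Fix two points $z,z'$, and let $\Delta$ denote the difference of values at them. Then
$$\Delta\nabla\psi=B(\Delta z-\Delta T),$$
where $B$ is the average of $D^2h$ over the segment $[y(z),y(z')]\subset Q$. So $8\kappa\ell^{p-2}I\le B\le C_kI$.

Adding the second inequality of (9) at $z$ and at $z'$ gives $\Delta\nabla\psi\cdot\Delta z\le2\kappa\ell^{p-2}|\Delta z|^2$. Therefore
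$$6\kappa\ell^{p-2}|\Delta z|^2\le B\Delta T\cdot\Delta z.$$
It follows that $|\Delta z|\le C_k|\Delta T|$, and then that $|\Delta\nabla\psi|\le C_k|\Delta T|$. But $\nabla\psi$ is a Lipschitz map plus a nonzero multiple of $\nabla u$. Hence
$$|\Delta\nabla u|\le C_k|\Delta T|.$$
So $\nabla u$ maps $T^{-1}(B(x,r))$ into a ball of radius $C_kr$. Since $(\nabla u)_\#\nu=\rho$, we obtain $\mu_{k,\pm}(B(x,r))\le C_kr^s$.

In particular $\sigma_s(\mu_{k,\pm})=0$, and Theorem A(2) gives $\mathcal H^{\alpha s}(\operatorname{spt}\nu)>0$. Together with (8), this proves Theorem B. ∎

## 5. Finite families: Theorem C

### Uniqueness and continuity of the maps

The proof of A(1) applies to every choice of optimal plans. Applying it to the average of two optimal plans from $\nu$ to $\mu_i$ shows that they coincide.

Write $\mathbf v=(v_1,\dots,v_N)$ and $\|\mathbf v\|=\sum_i\lambda_i|v_i|$. Let $U'$ be a small ball concentric with $U$. Let $z,z'\in Z\cap U'$ be distinct $\nu$-Lebesgue points of $\mathbf v$. Apply Proposition 3 with
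$$\chi=\frac{1_{B(z,\epsilon)}}{2\nu(B(z,\epsilon))}+\frac{1_{B(z',\epsilon)}}{2\nu(B(z',\epsilon))},\qquad z_0=z,\qquad r=2|z-z'|,$$
and let $\epsilon\to0$. We obtain
$$\|\mathbf v(z)-\mathbf v(z')\|\le C|z-z'|^\alpha\big(1+\|\mathbf v(z)\|+\|\mathbf v(z')\|\big).$$
Take $U'$ so small that $C(\operatorname{diam}U')^\alpha\le1/2$. Fixing $z'$ shows that $\mathbf v$ is bounded on these Lebesgue points. It is therefore $\alpha$-Hölder on them.

Lebesgue points have full $\nu$-measure, so each $v_i$ has a locally $\alpha$-Hölder representative on $Z$. Then $T_i=X(\cdot,v_i)$ is locally Hölder with exponent $\alpha\min\{1,q-1\}=\min\{p-1,q-1\}$. By continuity, at every $z\in Z$,
$$(z,v_i(z))\text{ is minimizing},\qquad (z,T_iz)\in\operatorname{spt}\pi_i,\qquad \sum_i\lambda_iv_i(z)=0.\tag{10}$$

The last assertion of Proposition 3 shows in the same way that all $v_i$ and $T_i$ are locally Lipschitz on the relatively open set
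$$Z_*=\{z\in Z:T_iz\ne z\text{ for all }i\}.$$

### Null sets

For $p<2$ the maps need not be Lipschitz on $Z$. The next lemma provides a substitute. The counting of flat cubes in its proof is classical; compare [MV].

**Lemma 5.** Let $Y\subset\mathbb R^n$ be bounded and Lebesgue-null, and let $0<\beta\le1$. Suppose $u:Y\to\mathbb R^n$ satisfies, for all $y_0,y_1,y_2\in Y$,
$$|u(y_1)-u(y_0)|\le A|y_1-y_0|^\beta,$$
$$|(u(y_1)-u(y_0))\cdot(y_2-y_0)|\le A\,\big(\operatorname{diam}\{y_0,y_1,y_2\}\big)^2.$$
Then the graph of $u$ is $\mathcal H^n$-null in $\mathbb R^{2n}$.

*Proof.* Use half-open $m$-adic cubes of side $\ell=m^{-j}$, $j\ge0$. If a cube $Q$ meets $Y$, its *rank* is the least $k$ such that $Y\cap Q$ lies within distance $\ell/m$ of an affine $k$-plane. By a volume count, at most $C_0m^k$ children of a cube of rank $k$ meet $Y$, where $C_0$ depends only on $n$. Fix $m\ge2$ with $m^{\beta/2}\ge C_0$.

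Let $Q$ have rank $k$. Choose $y_0,\dots,y_k\in Y\cap Q$ successively, each at distance greater than $\ell/m$ from the affine span of its predecessors. The $k$ vectors $(y_a-y_0)/\ell$ have length at most $\sqrt n$ and Gram determinant at least $m^{-2k}$. Let $W$ be their span.

For $y\in Y\cap Q$, the second hypothesis bounds the projection of $u(y)-u(y_0)$ on $W$ by $C\ell$. The first bounds its projection on $W^\perp$ by $C\ell^\beta$. So $u(Y\cap Q)$ is covered by $C\ell^{(\beta-1)(n-k)}$ balls of radius $\ell$. In terms of Hausdorff content,
$$\mathcal H^n_\infty(\operatorname{graph}u|_{Y\cap Q})\le C\ell^{\,k+\beta(n-k)}.\tag{11}$$

Let $Y_{k,J}$ be the set of points of $Y$ whose cube of generation $j$ has rank at most $k$ for all $j\ge J$, and rank exactly $k$ for infinitely many $j$. These countably many sets cover $Y$. At most $C_Jm^{j(k+\beta/2)}$ cubes of generation $j\geq J$ meet $Y_{k,J}$.

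Suppose $k<n$. For any $J'\ge J$, cover $Y_{k,J}$ by the cubes of rank $k$ and generation at least $J'$ that meet it. By (11), the graph over $Y_{k,J}$ has content at most
$$C\sum_{j\ge J'}m^{j(k+\beta/2)}m^{-j(k+\beta)},$$
which tends to $0$ as $J'\to\infty$.

Suppose $k=n$. Let $O\supset Y$ be open. The maximal cubes of rank $n$ contained in $O$ are disjoint and cover $Y_{n,J}$. By (11), the graph over $Y_{n,J}$ has content at most $C|O|$, which can be made arbitrarily small. ∎

Fix $I\subset\{1,\dots,N\}$ and $\delta>0$. Let $Y$ be a Lebesgue-null subset of
$$\{z\in Z\cap U':\ T_iz=z\text{ for }i\in I,\quad d(z,T_iz)\ge\delta\text{ for }i\notin I\}.$$
Countably many sets of the displayed form cover $Z$. For $y_0,y_1,y_2\in Y$, put $y_3=y_0$, let $D$ be the diameter of the triple, and define
$$\Sigma_i(y_0,y_1,y_2)=\sum_{a=0}^2v_i(y_a)\cdot(y_{a+1}-y_a).$$

For $i\in I$ we have $v_i=0$ on $Y$, so $\Sigma_i=0$. For $i\notin I$, cyclical monotonicity and the last assertion of Lemma 1 give
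$$0\le\sum_{a=0}^2\big[c(y_{a+1},T_iy_a)-c(y_a,T_iy_a)\big]\le\Sigma_i+CD^2.$$
By (10), $\sum_i\lambda_i\Sigma_i=0$. Hence $|\Sigma_i|\le CD^2$ for every $i$, with $C$ depending also on the weights. Moreover,
$$\Sigma_i(y_1,y_1,y_2)-\Sigma_i(y_1,y_0,y_2)=(v_i(y_1)-v_i(y_0))\cdot(y_2-y_0).$$
So Lemma 5 applies to $v_i|_Y$ with $\beta=\alpha$. By (1), $T_i(Y)$ has volume zero. This completes the proof of C(1).

If $A\subset Z$ is a Borel set of volume zero, then $T_i(A)$ lies in a Borel set $A'$ of volume zero, and $\mu_i(A')\ge\nu(A)$. This proves C(2).

### The Monge property

We use the equivalence of Carlier and Ekeland [CE], as in [P2, BFR]. Let $\gamma$ solve the multi-marginal problem; solutions exist by tightness and lower semicontinuity. Let $b(x_1,\dots,x_N)$ be a Borel selection of a minimizer of $z\mapsto\sum_i\lambda_id(z,x_i)^p$. For any $\tilde\nu\in\mathcal P_p(M)$, gluing gives
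$$\sum_i\lambda_iW_p^p(\tilde\nu,\mu_i)\ge\sum_i\lambda_i\int d(b,x_i)^p\,d\gamma\ge\sum_i\lambda_iW_p^p(b_\#\gamma,\mu_i).$$
Thus $b_\#\gamma$ is a barycenter, and each plan $(b,x_i)_\#\gamma$ is optimal.

Suppose $\mu_1$ is regular. Then $b_\#\gamma=\nu$ by A(3). By C(1), $x_i=T_i(b)$ $\gamma$-a.e., so $\gamma=(T_1,\dots,T_N)_\#\nu$ is unique. By Lemma 2, $b=S(x_1)$ $\gamma$-a.e. This proves C(3). ∎

## 6. The density bound: Theorem D

The proof differentiates the balance condition (10). This follows the Jacobian method used for $p=2$ in [KP, Ma] and for squared Minkowski norms in [HL].

**Proof of D(1).** By C(2), $\nu=g\,\mathrm{vol}$. On $\{T_iz=z\}$ we have $\nu\le\mu_i$, so $g\le f_i=f_i\circ T_i$ a.e. there. Since $K_{n,p}\ge1$, it remains to treat $Z_*$.

*Step 1: smoothness of the cost.* Let $z\in Z_*\cap U$. In (3), take $w$ constant and let $\chi$ concentrate at $z$. By continuity of the $T_j$,
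$$\sum_j\lambda_jc(w,T_jz)\ge\sum_j\lambda_jc(z,T_jz)\qquad(w\in U).$$
Apply the last assertion of Lemma 1 to the terms $j\ne i$, and use (10). This gives
$$c(w,T_iz)\ge c(z,T_iz)+v_i(z)\cdot(w-z)-C|w-z|^2.$$
Since $T_iz\neq z$, the function $d(\cdot,T_iz)^2$ is touched from below at $z$ by a smooth function.

At a cut point, the symmetric second difference quotients of the squared distance are unbounded below [CMS, Proposition 2.5]. So $z$ is not a cut point of $T_iz$. Hence $c$ is smooth near $(z,T_iz)$, and $v_i(z)=\partial_zc(z,T_iz)$.

*Step 2: Jacobians.* Locally extend the maps $T_i|_{Z_*}$ to Lipschitz maps, and write $L_i$ for their derivatives. For Borel $B\subset Z_*$ in the domain of these extensions, the area formula gives
$$\nu(B)\le\mu_i(T_iB)\le\int_B (f_i\circ T_i)\,|\det L_i|\,d\mathrm{vol}.$$
Thus, almost everywhere on $Z_*$,
$$g\le (f_i\circ T_i)\,|\det L_i|\qquad\text{for every }i.\tag{12}$$

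Fix a density point $z\in Z_*$ of $Z_*$ at which all the extensions are differentiable. Put $x_i=T_iz$ and $D_i=d(z,x_i)$. In normal coordinates at $z$ and $x_i$, define
$$H_i=\nabla_z^2c(z,x_i),\qquad G_i=-\partial_x\nabla_zc(z,x_i),\qquad P_i=G_iL_i.$$
Differentiating the last identity in (10) at the density point gives
$$\sum_i\lambda_iP_i=\sum_i\lambda_iH_i.\tag{13}$$

We claim that each $P_i$ is symmetric and positive semidefinite. Given vectors $\eta_0,\dots,\eta_k=\eta_0$, choose a cycle of points $z_a=t\eta_a+o(t)$ in $Z_*$. In the second-order Taylor expansion of the cyclical monotonicity inequality, only the mixed terms survive:
$$0\le\sum_{a<k}\big[c(z_{a+1},T_iz_a)-c(z_a,T_iz_a)\big]=-t^2\sum_{a<k}P_i\eta_a\cdot(\eta_{a+1}-\eta_a)+o(t^2).$$
So the linear map $P_i$ is cyclically monotone. By Rockafellar's theorem it is the gradient of a convex function, which proves the claim.

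*Step 3: comparison.* Before the cut locus, $-\nabla_zc(z,\exp_z\xi)=|\xi|^{p-2}\xi$. Since $\mathrm{Ric}\ge0$, the Bishop and Laplacian comparison theorems give $|\det(D\exp_z)_\xi|\le1$ and $\Delta d(\cdot,x_i)(z)\le(n-1)/D_i$. Therefore
$$|\det G_i|\ge(p-1)D_i^{n(p-2)},\qquad \operatorname{tr}H_i\le(n+p-2)D_i^{p-2}.$$
Combine these with (13) and the inequality $n(\det P_i)^{1/n}\le\operatorname{tr}P_i$:
$$n(p-1)^{1/n}\sum_i\lambda_iD_i^{p-2}|\det L_i|^{1/n}\le(n+p-2)\sum_i\lambda_iD_i^{p-2}.$$
Hence $|\det L_i|\le K_{n,p}$ for at least one $i$. With (12), this proves the pointwise bound and the $L^\infty$ bound. Finally,
$$\int g^{r-1}d\nu\le K_{n,p}^{r-1}\sum_i\int (f_i\circ T_i)^{r-1}d\nu=K_{n,p}^{r-1}\sum_i\|f_i\|_r^r.\qquad∎$$

**Proof of D(2).** The set $\mathcal K=\{\mu\in\mathcal P_p(M):\mu\le L\,\mathrm{vol}\}$ is closed. The law of $\mu_\omega$ is a limit in $\mathcal P_p(\mathcal K)$ of finitely supported laws [V, Theorem 6.18]. By D(1), their barycenters are at most $K_{n,p}L\,\mathrm{vol}$.

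Le Gouic and Loubes [LL, Theorem 3] proved that when laws converge in $\mathcal P_p(\mathcal P_p(M))$, a subsequence of their barycenters converges in $W_p$ to a barycenter of the limit law. The density bound passes to this limit, which equals $\nu$ by A(3). ∎

**Proof of D(3).** Use $2n$ marginals with equal weights, indexed by $e\in\{\pm e_1,\dots,\pm e_n\}$. Put
$$\theta=1+\frac{p-2}n,\qquad A_e=D^2h(e)=I+(p-2)\,e\otimes e,$$
$$\psi_e(z)=e\cdot z+\tfrac12(A_e-\theta I)z\cdot z,\qquad T_ez=z-(\nabla h)^{-1}(\nabla\psi_e(z)).$$
Then $\sum_e\psi_e=0$. The map $T_e$ is smooth near $0$, with
$$T_e(0)=-e,\qquad DT_e(0)=\theta A_e^{-1},\qquad \det DT_e(0)=K_{n,p}.$$

The function $w\mapsto h(w-T_ez)-\psi_e(w)$ has a critical point at $w=z$. Its Hessian at $z=w=0$ is $\theta I>0$. So on a small closed ball $\mathcal D$ about $0$ it is convex for every $z\in\mathcal D$, and (6) holds there.

Let $\nu_\epsilon$ be uniform on $B(0,\epsilon)$, and let $\mu_e=(T_e)_\#\nu_\epsilon$. For small $\epsilon$ these measures are absolutely continuous. By Section 5, their unique barycenter is $b_\#\gamma$. On $\mathbb R^n$ the map $b$ is continuous, and by symmetry it sends $(-e)_e$ to $0$. So the barycenter is supported in $\mathcal D$ for small $\epsilon$, and it equals $\nu_\epsilon$ by Lemma 4. Finally,
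$$\frac{\|g\|_\infty}{\max_e\|f_e\|_\infty}=\min_e\inf_{B(0,\epsilon)}\det DT_e\longrightarrow K_{n,p}\qquad(\epsilon\to0).\qquad∎$$

## 7. One bounded marginal does not suffice

Let $p\ne2$ and $\beta=\min\{p-1,q-1\}<1$. Let $\nu$ have density $g(z)=\beta z^{\beta-1}$ on $(0,1)\subset\mathbb R$. Take three marginals $\mu_i=(T_i)_\#\nu$ with equal weights, where $T_3z=z+1$ and

- for $p<2$: $\quad T_1z=z-\big(1-(z/2)^{p-1}\big)^{q-1}$ and $T_2z=z/2$;
- for $p>2$: $\quad T_1z=z+z^{q-1}$ and $T_2z=z-(1+z)^{q-1}$.

Each $T_i$ is smooth with positive derivative on $(0,1)$. So all three marginals are absolutely continuous, and they are compactly supported. Direct substitution gives $\sum_ih'(z-T_iz)=0$. On the line, the quantile function of the barycenter is the pointwise $p$-barycenter of the quantile functions of the marginals [BFR, Theorem 5.1]. Hence $\nu$ is the barycenter.

Since $T_1'(z)\ge z^{\beta-1}/C$, the marginal $\mu_1$ has a bounded density. Yet $g\notin L^r$ for $r\ge1/(1-\beta)$. So the failure of integrability found in [BP] also occurs with all marginals absolutely continuous. In addition, $T_1$ is not Hölder at $0$ with any exponent above $\beta$, so the exponent in Theorem C(1) is optimal.
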